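\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\A{\mathcal A}
\renewcommand\L{\mathcal L}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\h{h_{\mathrm{top}}}
\newcommand\eps{\varepsilon}

\title{Mixing thresholds for the computability of entropy\\ in subshifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For subshifts with decidable language and mixing rate $f$, Gangloff and Hellouin de Menibus showed that entropy becomes uncomputable when $\sum f(n)/n^2$ diverges. They asked whether multidimensional subshifts of finite type have the same threshold. For irreducibility they do not: the threshold is linear, with slope between $1/2$ and $1$. For block gluing they do when the language is given, under mild conditions on $f$. In particular every non-negative $\Pi_1$-computable number is the entropy of a sublinearly block gluing subshift of finite type, which answers a question of Salo and T\"orm\"a. When only the forbidden patterns are given, no algorithm computes the entropy even for a block gluing rate $O(n^{1-\delta})$.
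\end{abstract}

\section{Introduction}

The entropy of a one-dimensional subshift of finite type (SFT) is the logarithm of an eigenvalue of an integer matrix, and is easy to compute. In higher dimensions, Hochman and Meyerovitch \cite{HM} proved that every non-negative $\Pi_1$-computable number is the entropy of an SFT. They also proved that strong irreducibility makes the entropy computable, and Pavlov and Schraudner \cite{PS} obtained the same conclusion for two-dimensional block gluing SFT.

To interpolate between these situations, one allows a gap $f(n)$ between two patterns of size $n$ that are to be glued. Gangloff and Hellouin de Menibus \cite{GH} studied the larger class of subshifts with decidable language. There the entropy is computable when $\sum f(n)/n^2$ converges at a computable rate, and can be any non-negative $\Pi_1$-computable number when the series diverges. Their main open question is whether the same threshold holds for SFT.

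Gangloff and Sablik \cite{GS} then realized all these numbers by SFT with a linear gap, and proved that a gap $o(\log n)$ makes the entropy computable in dimension two. Recently Salo and T\"orm\"a \cite{ST} constructed SFT with many intermediate gap functions. They asked whether a sublinear gap is compatible with arbitrary $\Pi_1$-computable entropies \cite[Question 3]{ST}.

We show that the answer to the question of \cite{GH} depends on which patterns one glues, and on how the SFT is presented. Throughout, $\delta=10^{-6}$; this value is not optimized.

\begin{main}[Theorems~\ref{thm:irr}, \ref{thm:div}, \ref{thm:alg} and Corollary~\ref{cor:irr}]
Let $d\ge2$ and let $f:\N\to\N$ be non-decreasing and computable.
\begin{enumerate}
\item If $\liminf f(n)/n<1/2$, an algorithm computes the entropy of $f$-irreducible $\Z^d$-SFT. If $\liminf f(n)/n>1$, then for some constant $C$ no algorithm does so for $(f+C)$-irreducible $\Z^d$-SFT.
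\item Suppose that $f$ is computable in polynomial time, that $f(n)\ge n^{1-\delta}$ for large $n$, and that $\sum f(n)/n^2=+\infty$. Then the entropies of $O(f)$-block gluing $\Z^d$-SFT with decidable language are exactly the non-negative $\Pi_1$-computable numbers.
\item For some constant $C$, no algorithm computes the entropy of $Cn^{1-\delta}$-block gluing $\Z^d$-SFT from their forbidden patterns.
\end{enumerate}
\end{main}

The second statement applies to gaps of order $n/\log n$ or $n/(\log n\log\log n)$, so it answers the question of Salo and T\"orm\"a. By the computability theorem of \cite{GH}, divergence cannot be replaced by convergence at a computable rate.

The third statement shows that this computability theorem needs the language as part of its input. It corrects the block gluing case of \cite[Corollary 1(2)]{GH} (arXiv numbering), read with the SFT given by its forbidden patterns. The passage from forbidden patterns to the language is proved there only under irreducibility. Table~\ref{table} gathers the known and the new results.

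\begin{table}[htp]
\centering
{\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l||c|c|}
\hline
Class of SFT & An algorithm exists & No algorithm exists\\
\hline\hline
Irreducible & summable \cite{GH} & some linear rate \cite{GS}\\
 & slope $<1/2$ $\dagger$ & slope $>1$ $\dagger$\\
\hline
Block gluing, language given & summable \cite{GH} & not summable $\dagger$\\
\hline
Block gluing, forbidden patterns only & $o(\log n)$, $d=2$ \cite{GS} & $O(n^{1-\delta})$ $\dagger$\\
\hline
\end{tabular}}
\caption{\label{table}Computing the entropy according to the rate $f$. ``Summable'' refers to $\sum f(n)/n^2$, with a computable rate of convergence. Entries marked $\dagger$ are proved here, under the hypotheses of the Main Theorem.}
\end{table}

The positive result comes from a packing argument. The negative results come from one construction, in which any block can be sealed off within a thin margin although every non-blank configuration contains arbitrarily large structures.

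\section{Definitions}

\subsection{Subshifts and entropy}

A \textbf{subshift} is a non-empty, closed, shift-invariant subset $\Sigma$ of $\A^{\Z^d}$, where $\A$ is finite. It is an \textbf{SFT} if it is defined by finitely many forbidden patterns. A pattern is \textbf{locally admissible} if it contains no forbidden pattern, and \textbf{globally admissible} if it appears in a configuration of $\Sigma$. An \textbf{$n$-block} is a pattern on a cube of side $n$, and $\L_n(\Sigma)$ is the set of globally admissible $n$-blocks. With logarithms in base two, the \textbf{entropy} is
\[\h(\Sigma)=\lim_n\frac{\log\#\L_n(\Sigma)}{n^d}=\inf_n\frac{\log\#\L_n(\Sigma)}{n^d}.\]
By the variational principle, it is also the supremum of the entropies of the ergodic invariant measures.

Every $\Z^2$-SFT is conjugate to the set of tilings of the plane by some finite set of Wang tiles. A \textbf{rectangle} is a product of two intervals of $\Z$, which may be infinite. A \textbf{tiled rectangle} is a rectangle covered by matching tiles, with no condition on its boundary.

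\subsection{Irreducibility and block gluing}

Distances and diameters are taken in the supremum norm.

\begin{definition}
A subshift is \textbf{$f$-irreducible} if any two globally admissible patterns appear together in a configuration whenever their supports are at distance at least $f(n)$, where $n$ is the larger of the two diameters. It is \textbf{$f$-block gluing} if the same holds for any two $n$-blocks at distance at least $f(n)$. The prefix $O(f)$ means that the property holds for some $g=O(f)$.
\end{definition}

\begin{proposition}\label{prop:bg}
Let $g\ge1$. A $g$-block gluing $\Z^2$-subshift is $f$-irreducible for $f(n)=n+g(n+1)$.
\end{proposition}

\begin{proof}
Let $U,V$ have diameters at most $n$ and be at distance at least $n+\gamma$, where $\gamma=g(n+1)$. Suppose that their bounding boxes are at distance less than $\gamma$. Then some $u\in U$ has its abscissa within less than $n+\gamma$ of all abscissae of $V$: one of the two extreme points of $U$ will do. Likewise some $v\in V$ has its ordinate within less than $n+\gamma$ of all ordinates of $U$. The pair $u,v$ contradicts our assumption. Hence $U$ and $V$ lie in two squares of side $n+1$ at distance at least $\gamma$.
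\end{proof}

\subsection{Computability}

A real number is \textbf{$\Pi_1$-computable} if it is the infimum of a computable sequence of rationals. A subshift is \textbf{decidable} if its set of globally admissible patterns is decidable. For an SFT, the complement of this set is always recursively enumerable, by compactness.

An algorithm \textbf{computes the entropy} of a class of SFT if, given the forbidden patterns of a member and a rational $\eps>0$, it returns the entropy within $\eps$. Polynomial time refers to integers written in binary.

\section{Computability of the entropy of subshifts of finite type}

Section~\ref{sec:art} states the earlier results that we use. Section~\ref{sec:under} gives the algorithm for irreducible SFT, and Section~\ref{sec:above} gives the construction.

\subsection{State of the art}\label{sec:art}

\begin{theorem}[\cite{Berger}]\label{thm:berger}
No algorithm decides whether a finite set of Wang tiles tiles the plane.
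\end{theorem}

\begin{theorem}[\cite{HM}]\label{thm:HM}
For $d\ge2$, the entropies of $\Z^d$-SFT are exactly the non-negative $\Pi_1$-computable numbers.
\end{theorem}

The next result is needed only to show that Theorem~\ref{thm:div} is sharp.

\begin{theorem}[\cite{GH}]
Let $f$ be non-decreasing and computable, and suppose that $\sum f(n)/n^2$ converges at a computable rate. Then the entropy of an $f$-block gluing $\Z^d$-subshift can be computed from an algorithm that decides its language.
\end{theorem}

\subsection{Under the threshold}\label{sec:under}

\begin{theorem}\label{thm:irr}
Let $d\ge1$ and let $f$ be computable, with $\liminf f(n)/n<1/2$. There is an algorithm that computes the entropy of $f$-irreducible $\Z^d$-SFT.
\end{theorem}

\begin{proof}
Fix a rational $\eta>0$ such that $f(D)\le(1/2-\eta)D$ for infinitely many $D$. Let $\Sigma$ be $f$-irreducible, with forbidden patterns of diameter at most $r\ge1$. Call $D$ \emph{good} if it satisfies this inequality and $D\ge10(r+1)/\eta$.

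In a cube of good diameter $D$, the \emph{shell} consists of the $r$ outermost layers. The \emph{core} is a cube of side $b(D)=\lceil\eta D\rceil$, placed as centrally as possible. Their distance is at least $(1-\eta)D/2-r\ge f(D)$, and no forbidden pattern reaches across the shell. Therefore:
\begin{itemize}
\item[$(*)$] any configuration of $\Sigma$ can be modified in the region enclosed by the shell so that the core carries any chosen block of $\L_{b(D)}(\Sigma)$.
\end{itemize}

\emph{The language.} This step follows \cite{HM,GH}. A block $u$ belongs to $\L_{b(D)}(\Sigma)$ if and only if, for some larger concentric cube, every locally admissible pattern on that cube can be modified in the region enclosed by the shell into a locally admissible pattern with $u$ on the core. The condition is sufficient because $\Sigma\ne\emptyset$. It is necessary by $(*)$: when the cube is large enough, the shells of these patterns are all globally admissible. So $\L_{b(D)}(\Sigma)$ and its complement are both enumerable, and we can compute
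\[h_D=\frac{\log\#\L_{b(D)}(\Sigma)}{b(D)^d}\ge\h(\Sigma).\]

\emph{The packing.} A core occupies a proportion at least $\kappa=(\eta/2)^d$ of its cube. Given $\eps>0$, choose $s$ with $(1-\kappa)^s\le\eps/2$, and good diameters $D_1>\dots>D_s$. At stage $i$, partition $\Z^d$ periodically into cubes of diameter $D_i$, and select those which meet the core of no previously selected cube.

The cubes of stage $i$ that cross the boundary of an earlier core cover a density at most $C_d\sum_{j<i}D_i/D_j$, with $C_d$ explicit. We choose the $D_i$ so that this is at most $\eps/2$. Let $u_i$ be the density left uncovered by the selected cores after stage $i$. Then
\[u_i\le u_{i-1}-\kappa(u_{i-1}-\eps/2),\qquad\text{hence}\qquad u_s\le(1-\kappa)^s+\eps/2\le\eps.\]

Apply $(*)$ to the selected cubes of a large box, stage by stage. No modification touches a core that has already been filled, so the contents of all the cores can be chosen independently. Thus
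\[(1-\eps)\min_ih_{D_i}\le\h(\Sigma)\le\min_ih_{D_i},\]
which gives the entropy within $\eps\log\#\A$.
\end{proof}

\subsection{Above the threshold}\label{sec:above}

\begin{theorem}\label{thm:div}
Let $d\ge2$. Let $f$ be non-decreasing and computable in polynomial time, with $f(n)\ge n^{1-\delta}$ for large $n$ and $\sum f(n)/n^2=+\infty$. Every $\Pi_1$-computable $\alpha\ge0$ is the entropy of a decidable $O(f)$-block gluing $\Z^d$-SFT.
\end{theorem}

\begin{theorem}\label{thm:alg}
Let $d\ge2$. There is a constant $C$ such that no algorithm computes the entropy of $Cn^{1-\delta}$-block gluing $\Z^d$-SFT.
\end{theorem}

We work in dimension two until Section~\ref{sec:dim}.

\subsubsection{Sketch of the proofs}

A configuration consists of rectangles on a blank background. Each rectangle must lead to another one, and the resulting path turns only to the right. Such a path either closes up after four turns or spirals outwards for ever. Messages sent along the path exclude the first case, so the rectangles become arbitrarily large.

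On the other hand, the rules survive when a rectangle is cut. A block is sealed off by cutting everything near it and leading the loose ends to a thin frame. This gives Theorem~\ref{thm:alg}.

For Theorem~\ref{thm:div}, each straight piece of the path of length $\ell$ must also be lined with a zone of width about $f(\ell)$ that is closed to the tiles producing entropy. When the series diverges, these zones leave no room for such tiles, unless one rectangle fills the plane.

\subsubsection{Hierarchical tile sets}

For a power of two $N$, put $N_k=N^{2^k}$ and $\lambda_k=N_0\cdots N_{k-1}=N_k/N$. Consider nested square grids of meshes $\lambda_0=1,\lambda_1,\lambda_2,\dots$ A square of the $k$th grid is a \textbf{$k$-cell}. It has a \textbf{position} in $(\Z/N_k)^2$ within its \textbf{parent} $(k+1)$-cell.

A \textbf{labelling rule} gives $k$-cells labels of at most $N_k^{1/100}$ bits. It imposes conditions of three types:
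\begin{itemize}
\item on the position and label of a cell;
\item on the labels of two horizontally, or vertically, adjacent cells;
\item on the position and label of a cell together with the label of its parent.
\end{itemize}
One algorithm, given $N$ and $k$, must decide the conditions on $k$-cells in time $O(N_{k+1}^{1/10})$.

The next lemma is the fixed-point construction of Durand, Romashchenko and Shen with variable zoom factor \cite[Section 5]{DRS}, stated for rectangles.

\begin{lemma}\label{lem:hier}
For every labelling rule and every large enough $N$, there is a set of Wang tiles with the following properties.
\begin{enumerate}
\item In a tiled rectangle the tiles are $0$-cells. If the rectangle contains $k$-cells, their positions define the next grid, and every square of that grid inside the rectangle is a $(k+1)$-cell. The position and label of a cell can be read from its tiles. All conditions involving only cells inside the rectangle hold.
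\item Nested grids in which every finite set lies in one cell, labelled according to the rule, come from a tiling of the plane.
\item The tiles of a $k$-cell are determined by the labels of the cells it contains and $O(\lambda_k)$ further bits.
\end{enumerate}
\end{lemma}

\begin{proof}
A tile of level $k$ records its position, its label, the labels of its four neighbours and of its parent, and a bounded number of wire and computation bits. It exists only if the conditions of the rule hold. Its side colours make positions consecutive and neighbours' labels consistent, and make the parent's label constant in each $N_k\times N_k$ block.

In such a block, wires carry four words from the sides to a computation zone of side $N_k/4$. There a universal machine checks that these words are the colours of a tile of level $k+1$. Each tile carrying a bit of that tile's label compares it with its own record of the parent's label.

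By Kleene's recursion theorem, one program describes the tiles of all levels. The check takes $O(N_{k+2}^{1/10})=O(N_k^{2/5})$ steps, hence $O(N_k^{4/5})$ on a one-tape machine. It fits in the zone for every $k$ once $N$ is large. We take the tiles of level $0$.

Each complete block represents a tile of the next level, and adjacent blocks represent matching tiles. This gives the first property. A block is determined by the tile it represents and by the labels in it and along its boundary. This gives the third, since $\sum_{j<k}(\lambda_k/\lambda_j)N_j^{1/100}=O(\lambda_k)$. For the second, choose a tile of level $k$ with the prescribed labels, expand it down to level $0$, and let $k\to\infty$ using compactness.
\end{proof}

\subsubsection{Gauges}

We need to force a long rectangle to be thick, in a way that survives cutting. Let $t$ be non-decreasing and computable in polynomial time. Assume that $\ell^{1/4}\le t(\ell)\le\ell$ for all $\ell$, and that $t(\ell)\le\ell/8$ for large $\ell$. Real arguments of $t$ are rounded down.

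\begin{lemma}\label{lem:gauge}
There is a set of Wang tiles, tiling the plane with zero entropy, in which tiles may mark their corners, with the following properties. Call a vertex \emph{blocked} if both tiles above it mark it, or both tiles below it do. Call the line between two rows of a tiled rectangle \emph{clear} if none of its interior vertices is blocked. In a tiled rectangle of width $w$:
\begin{itemize}
\item[(G1)] two clear lines are at distance at least $t(w/16)$, so there is at most one if $w=\infty$;
\item[(G2)] any $64\,t(w)$ consecutive rows contain two clear lines.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p(\rho)$ be the least power of two with $t(p(\rho))>\rho$, so that $\rho<p(\rho)\le2(\rho+1)^4$. The label of a $k$-cell consists of a mark or no mark at each corner, and a number in $\Z/N_k^9$. This number is constant vertically and increases by one to the right. It gives each vertex of the $k$th grid a coordinate $u$.

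A horizontal line of the $k$th grid with vertical position $j\ne0$ has \emph{rank} $\rho=2^v\lambda_k$, where $2^v$ is the largest power of two dividing $j$. A $k$-cell marks a corner on such a line exactly when
\begin{equation}\label{eq:mark}
u\lambda_k\equiv(-1)^vp(\rho)\pmod{4p(\rho)}.
\end{equation}
A corner on a line of position $0$ is marked exactly when it is a marked corner of the parent. Apply Lemma~\ref{lem:hier}. A cell marks a corner if and only if its tile at that corner does. Tilings exist by the second property of that lemma, and have zero entropy by the third.

(G1) Let two clear lines be at distance $s$. We may assume $w\ge8s$, and we restrict to the strip between them. Let $k$ be maximal such that both lines run along $k$-cells of the strip. Their positions are not both $0$ and differ by $s/\lambda_k$, so one of the lines has rank at most $s$. By \eqref{eq:mark} it has a blocked vertex unless $w<4p(s)+4s\le8p(s)$. Therefore $t(w/16)\le t(p(s)/2)\le s$.

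(G2) Let $\rho_0$ be the least power of two that is at least $t(w)$. For some $\rho\in\{\rho_0,2\rho_0\}$, both $\rho$ and $2\rho$ lie in one interval $[\lambda_k,\lambda_{k+1})$. If $k\ge1$, then $w$ is large because $N$ is, and $2\lambda_k\le8t(w)\le w$. Any $32\,t(w)$ consecutive rows contain lines of ranks $\rho$ and $2\rho$ with $k$-cells on both sides.

Let $z$ be a vertex of one of these lines, blocked from above, say. Let $j\le k$ be maximal such that $z$ is a corner of a $j$-cell above the line. This cell marks $z$. If $j<k$, then $z$ must be a vertex of the $(j+1)$th grid. As $w\ge2\lambda_k$, one of the two squares of that grid above $z$ lies in the rectangle, contradicting maximality. So $j=k$ and $z$ satisfies \eqref{eq:mark}.

The solutions of \eqref{eq:mark} for $\rho$ and for $2\rho$ are at horizontal distance at least $p(\rho)>w$. Hence one of the two lines is clear.
\end{proof}

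A \textbf{row gauge for $t$} on a rectangle is a tiling by these tiles, together with a counter in $\{0,1,2\}$ on each row. Going up, the counter starts at $0$, ends at $2$, and changes only by increasing by one across a clear line. A condition on a side at infinity is void. \textbf{Column gauges} are defined by transposition.

By (G1), a rectangle of width $w$ with a row gauge has height at least $t(w/16)$. By (G2), height $64\,t(w)$ is enough for a gauge to exist. Also, a subrectangle of width $w$ inherits a gauge after a change of the counter in the $64\,t(w)$ rows next to each new horizontal side. We call this \textbf{repairing} the gauge, and we do it only when the counter is wrong at that side.

\subsubsection{Messages}

\begin{lemma}\label{lem:msg}
There is a set of Wang tiles of zero entropy, carrying an \emph{input} and an \emph{output} symbol that are constant along columns, such that:
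\begin{itemize}
\item[(M1)] every bi-infinite input word occurs in a tiling of the plane;
\item[(M2)] for large $w$, there are no two tiled rectangles of width at most $w$ and height at least $w^{0.999}$ such that the input of each agrees with the output of the other on $w^{0.999}$ consecutive columns.
\end{itemize}
\end{lemma}

\begin{proof}
Put $T_k=\lceil N_k^{1/300}\rceil$. A \emph{$k$-letter} is a triple $(c,i,S)$. Here $c\in\{0,1,\#\}$ is the \emph{carrier}, $i$ belongs to $\{0,\dots,(2T_k+1)^2\}$, and $S$ is a set of at most $2T_k+1$ such integers. Say that $(c,i,S)$ \emph{beats} $(c',i',S')$ if $i'\in S$ and $i\notin S'$.

No two letters beat each other. Any $2T_k+1$ letters are beaten by a common letter, whose carrier is arbitrary; this is a form of Sch\"utte's property for tournaments \cite{Erdos}. Code $k$-letters by binary words of length $p_k-1$, where $p_k=O(T_k\log T_k)$ is a power of two.

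The label of a $k$-cell is constant vertically. It contains an output letter and the list of the input letters of the $2T_k+1$ nearest cells of its row, itself included. The list is shifted from each cell to the next. For $k\ge1$ the label also contains a word $W\in\{0,1,\#\}^{2p_k}$. We require that the output beat every letter of the list, and for $k\ge1$ that:
\begin{itemize}
\item the output carriers along a row of children repeat the word formed by $\#$ and the code of the output;
\item the input carriers of the first $2p_k$ children of a row spell $W$;
\item the input is the letter whose code follows the first $\#$ of $W$, or a default letter if there is none.
\end{itemize}
Lemma~\ref{lem:hier} gives a tile set of zero entropy, whose input and output symbols are the $0$-letters. For (M1), fix the grids. The inputs are then determined from level $0$ upwards. Choose outputs that beat the lists, and assign their carriers downwards from an arbitrarily high level.

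Suppose that the input of $R$ agrees with the output of $R'$ on an interval $I$, and that both rectangles have height at least $2\lambda_k$. We claim that for each $j\le k$ there is $e_j$, with $|e_j|\le2\lambda_j$, such that every $j$-cell of $R$ at least $2\lambda_j$ from the ends of $I$ has as input the output of the $j$-cells of $R'$ lying $e_j$ further right. This holds with $e_0=0$. If it holds for $j-1$, then $W$ copies $2p_j$ consecutive output carriers of $R'$. The first $\#$ among them is followed by a complete code from one $j$-cell of $R'$. Its place in $W$ is the same for all the cells considered, because $p_j$ divides $N_{j-1}$. This proves the claim.

Finally, take the product of these tile sets for $N=2^r$, with $r_0\le r<2r_0$ and $r_0\ge10^4$ large. For large $w$, one factor has a level with $w^{0.998}\le\lambda_k\le w^{0.9985}$, and then $T_k\lambda_k\ge w$. In the situation of (M2), the claim shows that each rectangle has as an input some output $k$-letter of the other. Every list contains all the inputs of its row, so these two letters beat each other. This is impossible.
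\end{proof}

\subsubsection{Description of the subshift}

Put $\eps=10^{-5}$, so that $\delta=\eps/10$. The SFT $\Sigma(Y,K)$ depends on a set $Y$ of Wang tiles and on an integer $K$, which we assume larger than some absolute constant.

A configuration is a family of disjoint rectangles, called \textbf{objects}, on a blank background. An object is a \textbf{cap}, a \textbf{cup}, a \textbf{rising beam} or a \textbf{falling beam}. Caps and cups are \textbf{bars}. Each beam is declared \textbf{thick} or \textbf{thin}. Every cell records the kind of its object and which of its sides lie on the boundary, which makes the rules below local.

Caps and rising beams are \textbf{upper} objects. Their \textbf{entry} is their bottom side and their \textbf{head} is their rightmost column, when these exist. Cups and falling beams are \textbf{lower} objects, with the entry at the top and the head on the left.

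\begin{enumerate}
\item[(R1)] Each object has width at least $K$ and is tiled by $Y$. It has a column gauge for $\lceil\ell^{1-10\eps}\rceil$, whose counter increases in the direction of the head. Bars have a row gauge for $\lceil\ell^{1-\eps}\rceil$, and thick beams have one for $\lceil\ell^{1/4}\rceil$.
\item[(R2)] The \textbf{port} of a bar is the set of its columns with non-zero counter. The \textbf{exit} of a bar is the part of its entry along the port. The exit of a beam is the side opposite its entry. Each non-empty exit lies on the entry of one other object, the \textbf{successor}. It avoids the port of the successor if that is a bar, and its head if that is a beam. The successor of a thin beam is not a thin beam.
\item[(R3)] Bars are tiled as in Lemma~\ref{lem:msg}. Beams carry one symbol per column, which is both their input and their output. Along an exit, the output equals the input of the successor.
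\end{enumerate}

The gauges give a constant $c>0$ for which the following bounds hold, infinite values included.
\begin{itemize}
\item[(S)] An object of height $h$ has width at least $ch^{1-10\eps}$, and so does its port if it is a bar with a head. A bar of width $w$ has height at least $cw^{1-\eps}$. A thick beam of width $w$ has height at least $cw^{1/4}$.
\end{itemize}
The port of a bar without a head is empty or infinite.

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.75]
\draw[fill=gray!40] (3,3) rectangle (6,3.4);
\draw[fill=gray!10] (5.3,1.4) rectangle (6.1,3);
\draw[fill=gray!40] (1.5,1) rectangle (6.4,1.4);
\draw[fill=gray!10] (1.4,1.4) rectangle (2.3,3.2);
\draw[fill=gray!10] (1.3,3.2) rectangle (2.6,4.6);
\draw[fill=gray!40] (1,4.6) rectangle (8.5,5.1);
\draw[fill=gray!10] (7.6,0.4) rectangle (8.6,4.6);
\draw[thick,-latex] (3.6,3.2)--(5.9,3.2)--(5.9,1.3)--(1.6,1.3)--(1.6,4.7)--(8.4,4.7)--(8.4,0.1);
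\fill (3.6,3.2) circle (0.08);
\node at (3.6,2.7) {$z$};
\node at (4.8,3.7) {cap};
\node at (4,0.65) {cup};
\node at (4.8,5.4) {cap};
\end{tikzpicture}
\caption{Bars (dark), beams (light), and the path from $z$.}
\end{figure}

\subsubsection{Spirals}

The \textbf{path} from a cell $z$ of an object moves up in rising beams and down in falling beams. In a cap it moves right as far as the head, and then down. If the cap has no head, the path turns down as soon as it is in the port, and never if there is no port. In a cup it moves left and then up in the same way. At an exit it passes to the successor. The path is infinite and all its turns are right turns.

\begin{lemma}\label{lem:spiral}
The path from $z$ visits no object twice, and each of its straight segments is longer than the previous parallel one. Consequently:
\begin{itemize}
\item[(P1)] Each segment meets the perpendicular through $z$, and has $z$ on its right-hand side or on its own line.
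\item[(P2)] Each upper object visited has a column weakly left of $z$, and each lower object has one weakly right of $z$. After the first object, caps lie above $z$ and cups lie below $z$.
\item[(P3)] The first bar that follows a bounded bar is wider than it.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a simple path with right turns and segment lengths $\ell_1,\ell_2,\dots$, of which only a last one may be infinite. If $\ell_{i+2}\le\ell_i$, then segment $i+3$ points at segment $i$, so $\ell_{i+3}<\ell_{i+1}$. By induction the lengths in each of the two directions then decrease for ever, which is absurd. So $\ell_{i+2}>\ell_i$ along an infinite simple path. The same argument shows that a simple closed path with right turns is a rectangle.

If an object is visited twice, the successors form a cycle, and this cycle carries a simple closed path. It therefore contains exactly one cap and one cup. By (R3), each receives as input the output on the port of the other.

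Suppose that both are bounded, and let $w\ge K$ be the larger width. Each is at least as wide as the port of the other. By (S), both heights and both ports are at least $c'w^{1-22\eps}\ge w^{0.999}$, contradicting (M2).

Suppose that one is unbounded. It has a column outside its port, so by (S) it has no head. Its port is thus infinite, and the same then holds for the other. Both heights are infinite, and large subrectangles contradict (M2).

Hence the path is simple and $\ell_{i+2}>\ell_i$. Statements (P1) and (P2) follow by induction along the path. For (P3), start in the column of the bar furthest from its head.
\end{proof}

\begin{lemma}\label{lem:large}
Every unbounded object contains a quadrant or has a successor that does. The objects of any non-blank configuration contain arbitrarily large squares.
\end{lemma}

\begin{proof}
By (S), an unbounded object has infinite width. If its height is finite, it is a thin beam, and its successor has infinite width and height.

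If all objects are bounded, any object has infinitely many iterated successors. Either infinitely many are bars, whose widths increase by (P3), or eventually all are beams. In the second case the widths increase by (R2), and at least every other beam is thick. We conclude by (S).
\end{proof}

\subsubsection{Closing off a block}

For a square $A$, let $A^{+m}$ be its $m$-neighbourhood. Let $Q(A,m)$ be the quadrant of cells that are neither above nor to the right of $A^{+m}$.

\begin{lemma}\label{lem:close}
Suppose that $Y$ tiles the plane. Let $n$ be large in terms of $K$, let $n^{1-\delta}\le m\le n$, and let $A$ be a square of side $n$. Every configuration of $\Sigma(Y,K)$ agrees on $A$ with a configuration which is blank outside $Q(A,m)$, and which consists of objects inside $A^{+m}$ and one unbounded cup disjoint from $A$.
\end{lemma}

\begin{proof}
Put, up to rounding,
\[Z=n^{1-7\eps},\qquad\Lambda=200\,n^{1-\eps},\qquad\tau=200\,n^{1/4}.\]
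All three are $o(m)$. The bounded objects that we produce have sides at most $3n$. So their gauges can be created or repaired within $\Lambda$ rows for a bar, $\tau$ rows for a beam, and $200\,n^{1-10\eps}$ columns.

We shall cut along vertical lines $x_\pm$ and horizontal lines $y_\pm$, one on each side of $A$, at distance between $m/2$ and $3m/4$ from it. In each step we treat the right or the top; the opposite side is treated in the same way after a half-turn. First erase every object that neither meets $A$ nor is an iterated successor of one that does. Then (P2) applies to each remaining object, for some $z\in A$.

\medskip\noindent\textbf{Step 1: choice of $x_+$.}
Consider the caps that meet the rows of $A^{+m}$ and reach distance $m/4$ to the right of $A$. By (P2) they all cross the column at that distance, and have width at least $m/4$. By (S), their number is $O(n/m^{1-\eps})=O(n^{2\eps})$. Since $n^{2\eps}Z=o(m)$, we can choose $x_+$ so that none of them has its right side, or the left end of its port, within $Z$ of $x_+$.

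\medskip\noindent\textbf{Step 2: choice of $y_+$.}
Say that an object \emph{feeds} its successor if its exit meets the open strip between $x_-$ and $x_+$. Erase the objects that cannot be reached by feeding from one that meets $A$. Let $y^*$ be the row at distance $m/4$ above $A$. A \emph{root} is a rising beam or a cup that meets this row.

Every root has width at least $n^{2/5}$. Indeed, by (P2), a cup that extends above $A$ meets $A$. Going backwards from a root of width $W$, we therefore find rising beams of distinct widths at most $W$, possibly preceded by a cup, which together cover the $m/4$ rows above $A$. If the cup covers half of these rows, then $W\ge c(m/8)^{1-10\eps}$ by (S). Otherwise $m/8=O(W\cdot W^{1/(1-10\eps)})$. Both cases give the bound. Since the roots are disjoint and meet the strip, there are $O(n^{3/5})$ of them.

Call an upper object \emph{high} if it lies above $y^*$. It is fed by at least one object, and each such object is a root or a high beam. Feeding thus defines a forest whose leaves are roots. Only $O(n^{3/5})$ high objects are fed by a root or by two objects.

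Since $n^{3/5}\tau=o(m)$, all but $o(m)$ choices of $y_+$ have the following property. Every upper object whose entry is within $\tau$ of $y_+$ is fed by exactly one object, which is a high beam of width at least $n^{2/5}$. Fix such a choice.

\medskip\noindent\textbf{Step 3: horizontal cuts.}
Let $B$ be the open box bounded by the four lines. Keep only the objects that can be reached from one meeting $A$ through exits that meet $B$. They all meet $B$. Remove their parts above $y_+$.

A lower object that reaches $y_+$ has its entry outside $B$, so it meets $A$ and stays tall. Let $o$ be an upper object that reaches $y_+$, and let $e$ be its remaining height.
\begin{itemize}
\item If $e\ge\Lambda$, or if $o$ is a beam and $e\ge\tau$, it keeps its kind.
\item If $o$ is a cap and $\tau\le e<\Lambda$, it becomes a thick rising beam.
\item If $e<\tau$, let $p$ be the beam that feeds it. If $p$ is thin and of height less than $\tau$, erase $o$ and prolong $p$ to $y_+$ through the space that is freed. Otherwise declare $p$ thick and make $o$ a thin rising beam.
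\end{itemize}
A cap that becomes a beam keeps its column gauge, and its input becomes the word carried by the beam. No object meeting $A$ changes kind or is prolonged. No thin beam has a thin successor.

\medskip\noindent\textbf{Step 4: vertical cuts.}
Cut at $x_+$ the lower objects, and the caps whose port contains all columns within $Z$ of $x_+$. Each object that is cut contains the $Z$ columns to the left of $x_+$. For a lower object this holds because it meets $A$, or descends through falling beams from one that does or from a port meeting the strip; such a port begins at least $Z$ to the left of $x_+$ by Step 1.

Let $o_1,o_2,\dots$ be the other upper objects that cross $x_+$, from bottom to top. There are $O(n^{2\eps})$ caps among them. By Step 1, these extend more than $Z$ beyond $x_+$ before any port begins. There are $O(n/m^{1/4})=O(n^{4/5})$ beams among them. Indeed, in the original configuration these had width at least $m/4$ by (P2), so each of them or its successor had height at least $c(m/4)^{1/4}$.

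Put $a_0=x_+$. Put $a_i=a_{i-1}+1$ if $o_i$ is a beam, and $a_i=a_{i-1}+\lceil400\,n^{1-10\eps}\rceil$ if it is a cap. Then $a_i<x_++Z$ for all $i$. Remove the part of $o_i$ to the right of $a_i$.

If $o_i$ is a cap, give it a new port between $a_{i-1}+1$ and $a_i$. Join this port to $y_-$, if it is not already on that line, by a new thin falling beam lying between $a_{i-1}$ and $a_i$. This space is free, because the objects below $o_i$ end by $a_{i-1}$, and the other new beams use other columns.

Each exit on an old successor is now a subset of the old exit. It still avoids the head or port of that successor, because the $a_i$ increase upwards.

\medskip\noindent\textbf{Step 5: the frame.}
Every exit that lacks a successor now lies on $y_+$ or $y_-$. Place on $y_+$ a cap of height $\Lambda$ that covers all the objects and has its port to the right of them. Join this port to $y_-$ by a thin falling beam. Fill the quadrant below $y_-$, to the left of the right side of that beam, by a cup without port.

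It remains to fill in the layers. Tilings are restricted from the old ones. Gauges are repaired next to the cuts, outside the rows or columns of $A$. The steps above leave the room for this. Such a repair can only shrink a port: it is needed only if the cut falls in the port, and then the columns concerned were already in the port.

New objects and prolonged beams get new tilings and gauges. Beams that have become thick get new row gauges. All are large enough for this; in particular, a prolonged beam has height less than $2\tau$ and width at least $n^{2/5}$. New beams copy the outputs they receive, and the two new bars accept their inputs by (M1). Nothing has changed on $A$.
\end{proof}

The same proof gives the half-turned statement, with the opposite quadrant.

\subsubsection{Proof of Theorem~\ref{thm:alg} for $d=2$}\label{sec:alg}

Fix $K$, and add a free bit to every cell of an object of $\Sigma(Y,K)$. If $Y$ does not tile the plane, Lemma~\ref{lem:large} shows that the subshift is the single blank configuration. It is then block gluing and has entropy $0$.

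Suppose that $Y$ tiles the plane. One cap can fill the plane, so the entropy is at least $1$. Take two $n$-blocks at distance greater than $2m+1$, where $m=\lceil n^{1-\delta}\rceil$. One lies to the left of the other, or below it, by that distance. Apply Lemma~\ref{lem:close} to this block and the half-turned statement to the other. The two quadrants are disjoint, so the two configurations can be superposed. Small blocks are first extended to a fixed size.

In both cases the subshift is $Cn^{1-\delta}$-block gluing, with $C$ independent of $Y$. An algorithm for its entropy would contradict Theorem~\ref{thm:berger}.\qed

\subsubsection{Lining the spirals}

Let $f$ and $\alpha$ be as in Theorem~\ref{thm:div}. A single point has entropy $0$, so assume $\alpha>0$. By Theorem~\ref{thm:HM} there is a set $T$ of Wang tiles with entropy $\alpha$. Put
\[t(\ell)=\Bigl\lceil\max\bigl(\ell^{1-\delta},\ 10^{-4}\min(f(\lfloor\ell/4\rfloor),\ell)\bigr)\Bigr\rceil.\]
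This function satisfies the hypotheses of Lemma~\ref{lem:gauge}, and $\sum_jt(2^j)2^{-j}=+\infty$ by Cauchy condensation. Let $Y$ be a single tile that matches itself. We define an SFT $X_K$ by adding three kinds of layers to $\Sigma(Y,K)$.

\paragraph*{Lines.}
The head of a cap carries a \emph{down} mark. A falling beam may carry down marks on entire columns, and must do so in each column that it receives marked from an exit. The bottom row of a cap may carry \emph{right} marks on a final interval, and must do so on every cell that touches the exit of a predecessor. \emph{Up} and \emph{left} marks are defined by a half-turn. A \textbf{line} is a maximal straight run of cells with the same mark.

\paragraph*{Waste.}
There is one layer for each of the four marks. We describe the layer for down lines; the others are its rotations. It consists of disjoint rectangles called \textbf{pads}, and of \textbf{shaded} cells outside them. A pad has both sides at least $K$, and has a column gauge for $t$. We require:
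\begin{itemize}
\item[(W1)] the right neighbour of a shaded cell is shaded or in a pad;
\item[(W2)] the right neighbours of two vertically adjacent shaded cells are both shaded or in the same pad;
\item[(W3)] each down line lies in one pad or is entirely shaded.
\end{itemize}
Cells that are shaded or in a pad are \textbf{waste}. Each cell of a down line of length $\ell$ thus belongs to a horizontal run of waste of length at least $t(\ell/16)$. Indeed, either the shading goes on for ever, or it ends at a pad of height at least $\ell$.

\paragraph*{Fields.}
Each object has two more counters with values in $\{0,1,2\}$. One is constant on rows and non-decreasing upwards. The other is constant on columns and non-decreasing to the right. The cells where both equal $1$ form a rectangle, the \textbf{field} of the object. It is tiled by $T$ and contains no waste of any layer.

\begin{lemma}\label{lem:glue}
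The SFT $X_K$ is $O(f)$-block gluing and decidable.
\end{lemma}

\begin{proof}
Let $m=300\,t(4n)$. For large $n$ we have $n^{1-\delta}\le m\le n$ and $m=O(f(n))$. We extend Lemma~\ref{lem:close} to $X_K$, with the quadrant $Q(A,2m)$. Block gluing then follows as in Section~\ref{sec:alg}.

We make one more requirement in Step 2. In the layers for vertical lines, a pad that meets $A$ and reaches distance $m/4$ below it has width at least $t(m/64)$. So there are $O(n^{2\delta})$ such pads. As $n^{2\delta}\Lambda=o(m)$, we may assume that none has its bottom within $\Lambda+1$ of $y_-$. We do the same at $y_+$.

\emph{Fields.} Change the field counters outside the rows and columns of $A$ so that all fields lie in $A$.

\emph{Lines.} Use the fewest marks allowed by the rules and by the marks in $A$. A down line issued from a new head lies more than $m/4$ to the right of $A$. Any other down line is part of an old one, possibly prolonged to $y_-$ by fewer than $\Lambda$ cells in Step 3. By (P1), it meets the rows of $A$ and is not to the left of $A$.

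Similarly, the right line of the new cap lies on top of $y_+$. Every other right line is part of an old one, meets the columns of $A$, and is not below $A$. Up and left lines are symmetric. In particular, no mark is added in $A$.

\emph{Waste.} Consider the layer for down lines. Let the \emph{band} consist of the rows from $y_-$ to the top of the new cap.
\begin{itemize}
\item Keep only the pads that meet $A$. Cut them to the band and to within $m/4$ of the columns of $A$, and repair their gauges.
\item In the columns of $A$, keep the maximal vertical runs of shaded cells that meet $A$, cut to the band.
\item Put a new pad of width $64\,t(3n)$ across the band, just to the right of $A^{+m}$. Between the columns of $A$ and this pad, shade every cell of the band that is not in a pad.
\end{itemize}
Rules (W1) and (W2) hold, since the right neighbours of a kept run lie in a kept run, in a kept pad, or are all newly shaded.

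Rule (W3) holds, apart from prolongations. A line in the columns of $A$ meets $A$, so its pad or run is kept. A line to the right of $A$ lies in a pad or is disjoint from all the pads.

By the choice of $y_-$, the pads occupy the same columns in each of the lowest $\Lambda+1$ rows of the band. A prolonged line that was in a pad therefore stays in it. Otherwise, shade its prolongation and the cells to the right of it up to the first pad. This preserves (W1) and (W2).

The other layers are treated in the same way, and horizontal lines are never prolonged. For the left line of the unbounded cup, shade instead all cells of $Q(A,m)$ below the rows of $A$ that are not in a kept pad; no new pad is needed. No waste has been added in $A$, so the fields are free of it.

Finally, the resulting configuration is described by finitely many data, apart from the tilings of the unbounded cup, which exist for every input by (M1). Such descriptions can be enumerated and checked. Hence the globally admissible patterns are enumerable, and $X_K$ is decidable.
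\end{proof}

\begin{lemma}\label{lem:measure}
Under any invariant probability measure on $X_K$, almost surely there is no field cell or one field is the whole plane.
\end{lemma}

\begin{proof}
At most four objects of a configuration contain a quadrant. By invariance, almost surely such an object has no side. By Lemma~\ref{lem:large}, almost surely one object is the whole plane or all objects are bounded. In the first case the monotone field counters are almost surely constant, and we are done.

Consider the second case. If a path ended in beams only, the widths of the beams met along a column would increase for ever. By Poincar\'e recurrence this has probability zero. So almost surely every path has infinitely many segments. Each segment after the first lies on a line, except perhaps for its last cell.

Suppose that, with positive probability, all objects are bounded and the origin is in a field. For some $J\ge5$ and $\pi>0$, with probability $\pi$ this happens and the first four segments of the path from the origin stay in $[-2^J,2^J]^2$.

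On this event, for $j\ge J$, take the first segment that leaves $[-2^j,2^j]^2$. By (P1), it lies on a line of length at least $2^j$ which crosses an axis within $2^j$ of the origin, with the origin on its right-hand side. Say it is a down line. The origin is not waste, so a maximal horizontal run of waste of length at least $t_j=t(2^{j-4})$ begins at one of the $2^j$ cells to the right of the origin.

Let $\nu(s)$ be the sum, over the four layers, of the probability that a maximal run of waste of length at least $s$, in the direction of shading, begins at the origin. We have shown that $\pi\le2^j\nu(t_j)$. By invariance, $\sum_{s\ge1}\nu(s)\le4$. Since $\nu$ is non-increasing,
\[4\ge\sum_{j\ge J}(t_j-t_{j-1})\,\nu(t_j)\ge\pi\sum_{j\ge J}\frac{t_j-t_{j-1}}{2^j}\ge\pi\Bigl(\frac12\sum_{j\ge J}\frac{t_j}{2^j}-\frac{t_{J-1}}{2^J}\Bigr)=+\infty,\]
a contradiction.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:div} for $d=2$}

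Let $X_K^0$ be the SFT defined like $X_K$ but without the tiles of $T$. These subshifts share an alphabet and decrease with $K$. So their entropies decrease to the entropy of their intersection.

In the intersection, all objects are unbounded and all pads contain a quadrant. As in Lemma~\ref{lem:measure}, under an invariant measure each object or pad is almost surely the whole plane. The counters are then constant. Shading, marks and the words of beams are constant along rows or columns. The remaining layers have zero entropy by Lemmas~\ref{lem:gauge} and~\ref{lem:msg}. Hence the intersection has zero entropy, and we can fix $K$ with $\h(X_K^0)\le\alpha$.

Apply Lemma~\ref{lem:measure} to an ergodic measure on $X_K$. If there is no field, it is a measure on $X_K^0$, and its entropy is at most $\alpha$. If one field is the whole plane, there is no waste and every layer other than $T$ has zero entropy, so the same bound holds.

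Conversely, a cap that fills the plane, with no line and no waste, can carry any tiling by $T$. Therefore $\h(X_K)=\alpha$, and Lemma~\ref{lem:glue} completes the proof.\qed

\subsubsection{Higher dimensions and irreducibility}\label{sec:dim}

As in \cite{GH}, pass to $\Z^d$ by placing independent configurations of a two-dimensional SFT on parallel planes. This preserves the entropy and decidability. Patterns can be glued plane by plane, so it also preserves block gluing and irreducibility for non-decreasing rates. Theorems~\ref{thm:div} and~\ref{thm:alg} follow for all $d\ge2$.

\begin{corollary}\label{cor:irr}
Let $d\ge2$ and $\liminf f(n)/n>1$. For some $C$, no algorithm computes the entropy of $(f+C)$-irreducible $\Z^d$-SFT. Moreover, every $\Pi_1$-computable $\alpha\ge0$ is the entropy of an $(f+C_\alpha)$-irreducible $\Z^d$-SFT, for some constant $C_\alpha$.
\end{corollary}

\begin{proof}
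In dimension two, use Theorem~\ref{thm:alg}, and Theorem~\ref{thm:div} with the rate equal to $\lceil2^j/j\rceil$ on $[2^j,2^{j+1})$ for $j\ge1$. Both gaps are $o(n)$. By Proposition~\ref{prop:bg}, the SFT obtained are irreducible with a non-decreasing rate $n+o(n)$. Then pass to $\Z^d$ as above.
\end{proof}

Together with Theorem~\ref{thm:irr}, this gives an exact dichotomy for computable $f$. If $\liminf f(n)/n=0$, all $O(f)$-irreducible SFT have computable entropy. Otherwise, they realize all non-negative $\Pi_1$-computable numbers.

\section{Conclusion}

For SFT, the summability condition of \cite{GH} is the threshold for block gluing when the language is given, within the range of rates in Theorem~\ref{thm:div}. The threshold is higher for irreducibility, and lower for block gluing when only the forbidden patterns are given. The following points remain open.
\begin{itemize}
\item We have not determined the critical slope for irreducibility, which lies in $[1/2,1]$. Improving the upper bound by our method would require cutting along oblique lines.
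\item For block gluing SFT given by forbidden patterns, the threshold in dimension two lies between $\log n$ and $n^{1-\delta}$. We do not know its order, nor how far the lower bound on $f$ in Theorem~\ref{thm:div} can be relaxed.
\item Theorem~\ref{thm:alg} excludes a uniform algorithm. We do not know whether a single SFT with block gluing rate $O(n^{1-\delta})$ can have an uncomputable entropy.
\end{itemize}

\end{document}
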